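\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\F {{\mathcal F}}
\def\T {{\mathcal T}}

\title{A Short Proof of the Kelly--Liu Theorem on Induced Forests in Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly and Liu proved that, with finitely many exceptions, a 2-connected subcubic graph with $m$ edges has a feedback vertex set of size at most $\frac{2}{9}m$ if its girth is at least four, and of size at most $\frac{1}{5}m$ if its girth is at least five.
In this paper, we give a short proof of the full form of their theorem, which assumes no connectivity, forbids only pairs of disjoint short cycles, and has an explicit error term.
We show by an exchange argument that the minimum size of a feedback vertex set of any subcubic graph is certified by disjoint subgraphs, each built from a cycle by attaching subdivided claws.
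The theorem then follows by counting the edges outside these subgraphs.
\end{abstract}

\section{Introduction}
Graphs are finite and simple, while multigraphs may have loops and parallel edges.
A multigraph is {\em subcubic} if its maximum degree is at most three, and {\em cubic} if it is 3-regular.
A {\em feedback vertex set} of $G$ is a set of vertices whose deletion leaves a forest, and $\phi(G)$ is the smallest size of such a set.
So a largest induced forest of $G$ has $a(G)=|V(G)|-\phi(G)$ vertices.

Bondy, Hopkins and Staton \cite{BHS87} showed that $a(G)\geq\frac{2n-1}{3}$ for connected triangle-free subcubic graphs on $n$ vertices.
For cubic graphs this was sharpened by Zheng and Lu \cite{ZL90}, and Liu and Zhao \cite{LZ96} found a bound that grows with the girth.
Alon, Mubayi and Thomas \cite{AMT01} gave bounds that take the number of edges into account.
Kelly and Liu \cite{KL} obtained tight bounds of this kind for girth four and five.
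Throughout, let $t_4=\frac29$ and $t_5=\frac15$.

\begin{thm}\label{weak}\cite{KL}
For $g\in\{4,5\}$, all but finitely many 2-connected subcubic graphs $G$ of girth at least $g$ satisfy $\phi(G)\leq t_g|E(G)|$.
\end{thm}

As noted in \cite{KL}, part of the case $g=4$ also follows from work of Gentner and Rautenbach \cite{GR}.
The main theorem of \cite{KL} is stronger than Theorem \ref{weak}.
It covers all subcubic graphs without two disjoint cycles of length less than $g$, and its error term is defined through certain recursively constructed families $\F_{i,j}$.
We state it as Theorem \ref{main}, once these families are available.
The original proof studies the small edge-cuts and short cycles of a minimum counterexample, tracks the error term through each reduction, and finally identifies the counterexample as the dodecahedron.

Our proof keeps the girth and the error term out of the induction.
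It rests on the fact that the families $\F_{i,j}$ determine $\phi$ for every subcubic graph.

\begin{thm}\label{packing}
Every subcubic graph $G$ has a collection of disjoint subgraphs, each belonging to some $\F_{i,j}$, such that $\phi(G)$ is the sum of $\phi(H)$ over the members $H$ of the collection.
\end{thm}

We will see that $\phi(H)=j+1$ for $H\in\F_{i,j}$.
No collection of disjoint subgraphs has a sum larger than $\phi(G)$, so Theorem \ref{packing} is a min-max theorem.

We remark that the existence of a min-max formula for this problem is not new.
Ueno, Kajitani and Gotoh \cite{UKG} reduced the computation of $\phi$ in subcubic graphs to matroid parity.
By results of Speckenmeyer \cite{Sp} and of Huang and Liu \cite{HL}, the value of $\phi$ for a connected cubic graph is its cycle rank minus its maximum genus, and Nebesk\'y \cite{Ne} gave a min-max formula for the maximum genus; see \cite{NSS} for an account.
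What Theorem \ref{packing} adds, and what is new as far as we know, is that the certificate can be taken from the families of Kelly and Liu.
This is what yields their exact error term.
We use none of the results just mentioned.
Our argument is modeled on two ideas from matching theory (see \cite{LP}): minimizing a symmetric difference, as in a standard proof of Gallai's lemma, and growing a subgraph one ear at a time, as in Lov\'asz's decomposition of factor-critical graphs \cite{Lo}.

In Sections \ref{sec:operations} and \ref{sec:families}, we construct the families $\F_{i,j}$, and in Section \ref{sec:error} we define the error term and state Theorem \ref{main}.
The families and the error term are due to Kelly and Liu, and the lemmas in these three sections are variants of lemmas in Sections 2--4 of \cite{KL}; we prove them all.
In Section \ref{sec:girth}, we use Theorem \ref{packing} to list the exceptions to Theorem \ref{weak}.
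We prove Theorem \ref{packing} in Section \ref{sec:minmax} and Theorem \ref{main} in Section \ref{sec:proof}; neither proof uses Section \ref{sec:girth}.
The only outside fact needed for Theorem \ref{main} is that the Petersen graph is the only cubic graph on ten vertices with girth at least five \cite{HS}.

We end this section with some terminology.
Disjoint means vertex-disjoint.
In a multigraph, a loop is a cycle of length one and contributes two to the degree, and two parallel edges form a cycle of length two.
{\em Suppressing} a vertex of degree two is the inverse of subdividing an edge.
The {\em blocks} of a graph are its maximal 2-connected subgraphs, its cut-edges (as copies of $K_2$) and its isolated vertices.

\section{Basic operations}\label{sec:operations}
A {\em tripod} is $K_{1,3}$ or a subdivision of it.
Its vertex of degree three is its {\em center}, its leaves are its {\em feet}, and the paths from the center to the feet are its {\em legs}.
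To {\em attach} a tripod $Y$ to a subcubic multigraph $H$ is to form $H\cup Y$, where $Y$ meets $H$ exactly in its three feet, and these have degree two in $H$.

Let $\T_j$ be the class of multigraphs obtained from a cycle by attaching $j$ tripods, one after another, and let $\T=\bigcup_{j\geq0}\T_j$.
Members of $\T$ are connected and have minimum degree at least two.
The class $\T_j$ is closed under subdividing and suppressing, since these operations only change the length of the initial cycle or of a leg.

\begin{lemma}\label{vertex}
If $H\in\T_j$, then $\phi(H)=j+1$, and $\phi(H-v)=j$ for every $v\in V(H)$.
In particular, every vertex of $H$ lies in a minimum feedback vertex set.
\end{lemma}

\begin{proof}
We have $|E(H)|-|V(H)|=2j$, and deleting a vertex lowers this difference by at most two.
So deleting at most $j$ vertices leaves a nonempty multigraph with at least as many edges as vertices.
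Hence $\phi(H)\geq j+1$.

It remains to prove $\phi(H-v)\leq j$, which we do by induction on $j$.
The case $j=0$ is clear, so let $H$ be obtained by attaching a tripod $Y$ to $H'\in\T_{j-1}$.
If $v\in V(H')$, let $x$ be the center of $Y$; then every cycle of $H-\{v,x\}$ lies in $H'-v$.
Otherwise choose a leg containing $v$, and let $x$ be the foot of another leg; then every cycle of $H-\{v,x\}$ lies in $H'-x$.
In both cases $\phi(H-\{v,x\})\leq j-1$ by induction, so $\phi(H-v)\leq j$.
\end{proof}

Kelly and Liu use a closely related operation.
Given edges $e_1,e_2$ of a multigraph $H$ and a vertex $a$ of degree two, $H\circ(e_1,e_2,a)$ is formed by placing a new vertex on each of $e_1$ and $e_2$ (two on the same edge if $e_1=e_2$), and joining these two vertices and $a$ to a third new vertex.
Thus $\circ$ consists of two subdivisions followed by the attachment of $K_{1,3}$.

\section{Special families of graphs}\label{sec:families}
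The only member of $\F_{1,0}$ is the cycle of length one.
For all other integers $i,j$ with $i\geq1$ and $0\leq j\leq i$, the family $\F_{i,j}$ consists of the multigraphs obtained by subdividing an edge of a member of $\F_{i-1,j}$ once, or by applying $\circ$ to a member of $\F_{i,j-1}$.
Families with indices outside this range are empty.
By induction, a member of $\F_{i,j}$ has $i+5j$ edges, $4j$ vertices of degree three, $i-j$ vertices of degree two, and no other vertices.

\begin{lemma}\label{same}
For every $j\geq0$, we have $\T_j=\bigcup_i\F_{i,j}$.
\end{lemma}

\begin{proof}
The description of $\circ$ above shows that $\F_{i,j}\subseteq\T_j$.
We prove the reverse inclusion by induction on $j$.
The cycle of length $i$ is in $\F_{i,0}$.
Now let $H$ be obtained from $H'\in\T_{j-1}$ by attaching a tripod with feet $a,b,c$.
Suppressing $b$ and $c$ in $H'$ gives some $H''\in\T_{j-1}$.
By induction $H''\in\F_{i,j-1}$ for some $i$, and $i\geq j$ because $a$ has degree two in $H''$.
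Let $e_1,e_2$ be the edges of $H''$ on which $b,c$ lay.
Then $H$ is obtained from $H''\circ(e_1,e_2,a)\in\F_{i,j}$ by zero or more subdivisions.
\end{proof}

Let $L$ be $K_4$ with two disjoint edges each subdivided once, and let $R$ be the Petersen graph minus an edge.
To treat them together, we write $L_4=L$ and $L_5=R$.

\begin{lemma}\label{small}
Let $g\in\{4,5\}$.
Then $L_g\in\F_{g-1,g-3}$.
Furthermore, if $H\in\F_{i,j}$ has girth at least $g$, where $i\leq g-1$ and $j\leq g-3$, then $H=L_g$.
\end{lemma}

\begin{proof}
Since $K_4\in\F_{1,1}$, we have $L\in\F_{3,1}$.
Write the edges of the Petersen graph as $u_pu_{p+1}$, $u_pv_p$ and $v_pv_{p+2}$, with indices modulo five.
To the cycle $u_0u_1u_2u_3u_4u_0$ attach the tripod with legs $v_0u_0$, $v_0v_2u_2$, $v_0v_3u_3$, and then the tripod with legs $v_1u_1$, $v_1v_3$, $v_1v_4u_4$.
Only $v_2v_4$ is missing, so $R\in\T_2$, and hence $R\in\F_{4,2}$ by Lemma \ref{same}.

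Now let $H$ be as in the statement.
Then $j\neq0$, as a cycle of length $i$ is too short.
Suppose that $j=1$, so that $H$ is a subdivision of $K_4$.
The four subdivided triangles cover each edge twice, so $4g\leq2(i+5)\leq 2g+8$.
Hence $g=4$, $i=3$, and each triangle receives exactly one of the two subdividing vertices.
So $H=L$.

Suppose that $j=2$.
Then $g=5$, and $H$ has eight vertices of degree three and at most two of degree two.
Call a vertex {\em full} if it and all its neighbors have degree three.
At most six vertices are not full, so a full vertex exists.
By the girth condition, exactly ten vertices are within distance two of any full vertex.
Therefore $H$ has ten vertices, two of which, say $x$ and $y$, have degree two, and every full vertex is within distance two of $x$.
At most seven vertices are within distance two of $x$.
The others are not full and are neither equal nor adjacent to $x$; as there are at least three of them, they are $y$ and both its neighbors.
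So $x$ and $y$ are at distance at least four, and $H+xy$ is a cubic graph on ten vertices with girth at least five.
It is the Petersen graph, and $H=R$.
\end{proof}

For $g\in\{4,5\}$ and $k\geq0$, let $\F^g_{i,j,k}$ consist of the 2-connected subcubic multigraphs that arise by adding $k+1$ edges to the disjoint union of one member of $\F_{i,j}$ and $k$ copies of $L_g$.

\section{The error functions}\label{sec:error}
Let $g\in\{4,5\}$.
Following \cite{KL}, for a graph $G$ we let $r_g(G)=\sum_B\epsilon_g(B)$, where $B$ ranges over the blocks of $G$ and
$$\epsilon_g(B)=\begin{cases}
\max\{1-j(5t_g-1)-it_g,\,0\} & \text{if } B\in\F_{i,j},\\
\max\{1-t_g-j(5t_g-1)-it_g,\,0\} & \text{if } B\in\F^g_{i,j,k},\\
-t_g & \text{if } B=K_2,\\
0 & \text{otherwise.}
\end{cases}$$
Lemma \ref{value} below shows that this is unambiguous when $B$ belongs to several families.
We can now state the main theorem, which is Theorem 4.3 of \cite{KL}.

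\begin{thm}\label{main}
Let $g\in\{4,5\}$, and let $G$ be a subcubic graph in which no two cycles of length less than $g$ are disjoint.
Then $\phi(G)\leq t_g|E(G)|+r_g(G)$.
\end{thm}

For $H\in\T$, define $\delta_g(H)=\phi(H)-t_g(|E(H)|+1)$.
If $H\in\F_{i,j}$, then $\delta_g(H)=j+1-t_g(i+5j+1)$ by Lemmas \ref{vertex} and \ref{same}; that is,
\begin{equation}\label{delta}
\delta_4(H)=\frac{7-2i-j}{9}\qquad\text{and}\qquad\delta_5(H)=\frac{4-i}{5}.
\end{equation}
In particular, $\delta_g(L_g)=0$.

A {\em certificate} for $G$ is a collection of disjoint subgraphs $H_0,\dots,H_k\in\T$ with $\sum_\ell\phi(H_\ell)=\phi(G)$; a forest has the empty certificate.
The edges of $G$ that lie in no $H_\ell$ are {\em extra}.
If there are $q$ extra edges, then
\begin{equation}\label{count}
\phi(G)-t_g|E(G)|=\sum_{\ell=0}^k\delta_g(H_\ell)+t_g(k+1-q).
\end{equation}

\begin{lemma}\label{value}
Whenever one of the first two lines of the definition of $\epsilon_g(B)$ applies, its value is $\max\{\phi(B)-t_g|E(B)|,0\}$.
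\end{lemma}

\begin{proof}
For $B\in\F_{i,j}$, this holds because $\phi(B)=j+1$ and $|E(B)|=i+5j$.
Let $B\in\F^g_{i,j,k}$ be formed from $H_0\in\F_{i,j}$ and copies $H_1,\dots,H_k$ of $L_g$.
As $B$ is connected, some $k$ of the added edges form a spanning tree when each $H_\ell$ is contracted to a vertex.
Let $f$ be the remaining added edge.
Every cycle of $B-f$ lies in some $H_\ell$.
By Lemma \ref{vertex}, we can choose minimum feedback vertex sets of $H_0,\dots,H_k$ so that one of them contains an end of $f$, and then their union meets every cycle of $B$.
Hence $H_0,\dots,H_k$ is a certificate, and \eqref{count} gives $\phi(B)-t_g|E(B)|=\delta_g(H_0)=1-t_g-j(5t_g-1)-it_g$.
\end{proof}

\section{The exceptional graphs of girth four and five}\label{sec:girth}
Assuming Theorem \ref{packing} for the moment, we recover the explicit form of Theorem \ref{weak}, which is Theorem 5.3 of \cite{KL}.
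A {\em tree of} given connected graphs is a connected graph obtained from their disjoint union by adding edges, all of which are cut-edges of the result.
To name the cubic exceptions, we use two facts from the census in \cite{BCCS}.
The triangle-free cubic graphs on eight vertices are the cube $Q_3$ and the M\"obius ladder $V_8$, and there are exactly two cubic graphs on twelve vertices with girth at least five, which we call $R_1$ and $R_2$.

\begin{thm}\label{explicit}
Let $g\in\{4,5\}$, and let $G$ be a connected subcubic graph with $m$ edges and girth at least $g$ such that $\phi(G)>t_gm$.
\begin{enumerate}
\item If $g=4$, then one of the following holds.
  \begin{enumerate}
  \item $G\in\{Q_3,V_8\}$, and $\phi(G)=\frac29m+\frac13$.
  \item $G$ is a tree of copies of $L$, and $\phi(G)=\frac29m+\frac29$.
  \item $G$ is a tree of one member of $\F_{3,2}\cup\F_{4,0}$ and any number of copies of $L$, and $\phi(G)=\frac29m+\frac19$.
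  \end{enumerate}
\item If $g=5$, then one of the following holds.
  \begin{enumerate}
  \item $G\in\{R_1,R_2\}$, and $\phi(G)=\frac15m+\frac25$.
  \item $G$ is in $\F_{4,4}$ or is a tree of members of $\{R\}\cup\F_{4,3}$, and $\phi(G)=\frac15m+\frac15$.
  \end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Take a certificate $H_0,\dots,H_k$ with $q$ extra edges.
If some $H_\ell$ is cubic, then $G=H_\ell\in\F_{j,j}$ for some $j$, and $G$ has $4j$ vertices.
By \eqref{delta}, $\phi(G)-t_gm$ equals $\frac{3-j}{3}$ if $g=4$ and $\frac{5-j}{5}$ if $g=5$.
Lemma \ref{small} gives $j\geq g-2$.
So $j=2$ if $g=4$, and $j\in\{3,4\}$ if $g=5$, as required.

Hence we may assume that each $H_\ell$ lies in some $\F_{i,j}$ with $j<i$.
By \eqref{delta} and Lemma \ref{small}, $\delta_g(H_\ell)\leq0$, with equality only if $H_\ell=L_g$, or $g=5$ and $H_\ell\in\F_{4,3}$.
Moreover, $\delta_4(H_\ell)=-\frac19$ only if $H_\ell\in\F_{3,2}\cup\F_{4,0}$.
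Since $G$ is connected, $q\geq k$, with equality only if $G$ is a tree of $H_0,\dots,H_k$.
The left side of \eqref{count} is positive, so $q=k$ and $\phi(G)-t_gm=t_g+\sum_\ell\delta_g(H_\ell)$.
Therefore all $\delta_g(H_\ell)$ are zero, except that one of them may be $-\frac19$ when $g=4$.
This gives the remaining cases.
\end{proof}

\section{A min-max theorem for feedback vertex sets}\label{sec:minmax}
In this section we prove Theorem \ref{packing}.
The following exchange lemma will supply the tripods.

\begin{lemma}\label{exchange}
Let $G$ be a subcubic graph, $X\subseteq V(G)$ and $K=G-X$.
Let $S\subseteq V(K)$ be such that every component of $K-S$ is a tree that sends at most one edge to $X$.
If $\phi(K)<|S|$, then $K$ has a feedback vertex set $U$ of size $|S|-1$ such that one component of $K-U$ sends at most three edges to $X$, and every other component sends at most one.
\end{lemma}

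\begin{proof}
Among the feedback vertex sets of $K$ that are smaller than $S$, choose $U$ so that the symmetric difference $U\triangle S$ is as small as possible.
Then $|U|=|S|-1$, since otherwise we could add a vertex of $S-U$ to $U$.

Some component $D$ of $K-(S\cap U)$ contains more vertices of $S$ than of $U$.
The set $(S-V(D))\cup(U\cap V(D))$ is smaller than $S$.
It is a feedback vertex set of $K$, because a cycle avoiding $S\cap U$ either lies in $D$ or is disjoint from $D$.
By the choice of $U$, it follows that $U\triangle S\subseteq V(D)$.
So the components of $K-U$ outside $D$ are components of $K-S$, and each sends at most one edge to $X$.
It remains to show that $D-U$ is a tree sending at most three edges to $X$.

Let $u\in U-S$.
We claim that $K-(U-\{u\})$ has at least two cycles.
If it has none, then $U-\{u\}$ contradicts the choice of $U$.
If it has exactly one, then this cycle contains a vertex $v\in S$, necessarily outside $U$, and $(U-\{u\})\cup\{v\}$ contradicts the choice of $U$.
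This proves the claim.
These cycles correspond to the pairs of neighbors of $u$ that lie in a common component of the forest $K-U$.
Since $u$ has degree at most three, it has exactly three neighbors, all in one component of $D-U$.
This holds for every $u\in U\cap V(D)$, and $D$ is connected, so $D-U$ is connected.
Hence $D-U$ is a tree.

Let $p=|V(D)|$ and $s=|U-S|$, so that $D$ contains $s$ vertices of $U$ and $s+1$ vertices of $S$.
By the previous paragraph,
$$|E(D)|=(p-s-1)+3s.$$
Let $d$ be the number of edges between $D$ and $X$.
Among these edges and those of $D$, at most $3(s+1)$ have an end in $S$.
At most $p-s-1$ do not, since every component of $D-S$ is a tree sending at most one edge to $X$.
Therefore
$$|E(D)|+d\leq(p-s-1)+3(s+1),$$
and so $d\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{packing}]
By Lemma \ref{same}, we have to show that $G$ has a certificate.
We use induction on $|E(G)|$.
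We may assume that $G$ has an edge $e$.
If $\phi(G-e)=\phi(G)$, then a certificate for $G-e$ is one for $G$.
So assume that $\phi(G-e)=\phi(G)-1$.

Call a pair $(H,S)$ {\em good} if $S\subseteq V(G)$, $H\in\T$ is a subgraph of $G-S$ containing every cycle of $G-S$, and $\phi(H)+|S|=\phi(G)$.
A good pair exists: if $S$ is a minimum feedback vertex set of $G-e$, then $G-S$ has exactly one cycle, which we take as $H$.
Choose a good pair $(H,S)$ with $|S|$ minimum, and let $K=G-V(H)$.
Since $H$ is connected and contains every cycle of $G-S$, it is an induced subgraph, and every component of $K-S$ is a tree sending at most one edge to $H$.
In particular, $\phi(K)\leq|S|$.
If equality holds, then $H$ together with a certificate for $K$ is a certificate for $G$.

Suppose that $\phi(K)<|S|$.
Apply Lemma \ref{exchange} with $X=V(H)$ to obtain $U$, and let $F$ be the distinguished component of $K-U$.
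The other components of $K-U$ meet no cycle of $G-U$.
So every cycle of $G-U$ not contained in $H$ consists of a path in $H$, a path in $F$, and two edges between $F$ and $H$.

Assume first that there are at most two edges between $F$ and $H$.
Let $x$ be the end in $H$ of one of them, or any vertex of $H$ if there are none.
Every cycle of $G-U-x$ lies in $H-x$, so Lemma \ref{vertex} gives
$$\phi(G)\leq|U|+1+\phi(H-x)=|S|+\phi(H)-1=\phi(G)-1,$$
a contradiction.

So there are exactly three edges between $F$ and $H$.
Since $G$ is subcubic and $H$ has minimum degree at least two, their ends in $H$ are distinct and have degree two in $H$.
These ends are leaves of the tree formed by $F$ and the three edges, and the paths between them in this tree form a tripod $Y$.
Then $H\cup Y\in\T$ contains every cycle of $G-U$, and $\phi(H\cup Y)=\phi(H)+1$ by Lemma \ref{vertex}.
Hence $(H\cup Y,U)$ is a good pair, contrary to the minimality of $|S|$.
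\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Every cycle lies in a block, and the blocks partition the edges, so it suffices to prove the inequality for each block.
It holds for $K_1$ and $K_2$.
Hence we may assume that $G$ is 2-connected, so that $r_g(G)=\epsilon_g(G)\geq0$.
We may also assume that $\phi(G)>t_g|E(G)|$.
By Lemma \ref{value}, it is enough to show that $G$ belongs to some $\F_{i,j}$ or some $\F^g_{i,j,k}$.

By Theorem \ref{packing}, $G$ has a certificate $H_0,\dots,H_k$.
Let $q$ be the number of extra edges.
We are done if $G=H_\ell$ for some $\ell$, so assume otherwise.
Then each $H_\ell$ has at least two vertices incident with extra edges.
Indeed, if $H_\ell$ is spanning we take the ends of an extra edge, and if not, two of its vertices have neighbors outside it because $G$ is 2-connected.
Counting ends of extra edges, we see that $q\geq k+1$, with equality only if $H_0,\dots,H_k$ cover $V(G)$.

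Consider one member $H_\ell\in\F_{i,j}$.
The two vertices just found have degree two in $H_\ell$, so $j\leq i-2$.
Since $H_\ell$ is simple, it follows that $i\geq3$.
Put $\eta=\frac19$ if $g=4$ and $\eta=\frac15$ if $g=5$.
By \eqref{delta}, $\delta_g(H_\ell)\leq\eta$.
Furthermore, $\delta_g(H_\ell)\geq0$ forces $i\leq g-1$, and hence $j\leq g-3$.
So by Lemma \ref{small}, if $H_\ell$ has girth at least $g$, then $\delta_g(H_\ell)\leq0$, with equality only if $H_\ell=L_g$.

No two cycles of length less than $g$ are disjoint, so we may assume that $H_1,\dots,H_k$ have girth at least $g$.
Since $\phi(G)-t_g|E(G)|$ is a positive integer multiple of $\eta$, \eqref{count} gives
$$\eta\leq\phi(G)-t_g|E(G)|=\delta_g(H_0)+\sum_{\ell=1}^k\delta_g(H_\ell)+t_g(k+1-q)\leq\eta.$$
Equality holds throughout.
Therefore $H_1,\dots,H_k$ are copies of $L_g$, there are exactly $k+1$ extra edges, and $H_0,\dots,H_k$ cover $V(G)$.
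That is, $G\in\F^g_{i,j,k}$, where $H_0\in\F_{i,j}$.
This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AMT01}
N. Alon, D. Mubayi and R. Thomas, {\em Large induced forests in sparse graphs}, J. Graph Theory 38 (2001), 113--123.

\bibitem{BHS87}
J. A. Bondy, G. Hopkins and W. Staton, {\em Lower bounds for induced forests in cubic graphs}, Canad. Math. Bull. 30 (1987), 193--199.

\bibitem{BCCS}
F. C. Bussemaker, S. \v{C}obelji\'{c}, D. M. Cvetkovi\'{c} and J. J. Seidel, {\em Computer investigation of cubic graphs}, T.H. Report 76-WSK-01, Technological University Eindhoven, 1976.

\bibitem{GR}
M. Gentner and D. Rautenbach, {\em Feedback vertex sets in cubic multigraphs}, Discrete Math. 338 (2015), 2179--2185.

\bibitem{HS}
A. J. Hoffman and R. R. Singleton, {\em On Moore graphs with diameters 2 and 3}, IBM J. Res. Develop. 4 (1960), 497--504.

\bibitem{HL}
Y. Huang and Y. Liu, {\em Maximum genus and maximum nonseparating independent set of a 3-regular graph}, Discrete Math. 176 (1997), 149--158.

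\bibitem{KL}
T. Kelly and C.-H. Liu, {\em Size of the largest induced forest in subcubic graphs of girth at least four and five}, J. Graph Theory 89 (2018), 457--478; arXiv:1603.03855.

\bibitem{LZ96}
J. Liu and C. Zhao, {\em A new bound on the feedback vertex sets in cubic graphs}, Discrete Math. 148 (1996), 119--131.

\bibitem{Lo}
L. Lov\'asz, {\em A note on factor-critical graphs}, Studia Sci. Math. Hungar. 7 (1972), 279--280.

\bibitem{LP}
L. Lov\'asz and M. D. Plummer, {\em Matching Theory}, North-Holland, 1986.

\bibitem{Ne}
L. Nebesk\'y, {\em A new characterization of the maximum genus of a graph}, Czechoslovak Math. J. 31 (1981), 604--613.

\bibitem{NSS}
R. Nedela, M. Seifrtov\'a and M. \v{S}koviera, {\em Decycling cubic graphs}, arXiv:2309.11606.

\bibitem{Sp}
E. Speckenmeyer, {\em On feedback vertex sets and nonseparating independent sets in cubic graphs}, J. Graph Theory 12 (1988), 405--412.

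\bibitem{UKG}
S. Ueno, Y. Kajitani and S. Gotoh, {\em On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three}, Discrete Math. 72 (1988), 355--360.

\bibitem{ZL90}
M. L. Zheng and X. Lu, {\em On the maximum induced forests of a connected cubic graph without triangles}, Discrete Math. 85 (1990), 89--96.

\end{thebibliography}

\end{document}
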